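\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\lec}{\lesssim}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[The Euler equations in Sobolev conormal spaces]{A short proof of local existence for the Euler equations in Sobolev conormal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayd{\i}n and Kukavica proved that the three-dimensional incompressible Euler equations in the half-space have a unique local solution for Lipschitz data with four conormal derivatives in $L^2$ and two in $L^\infty$. We give a short proof of their theorem. After a reflection across the boundary, all the norms are propagated by integration along particle paths. The source terms are controlled by one product inequality and by a pointwise bound that exchanges normal derivatives of the pressure for horizontal ones. No elliptic boundary value problem or vorticity estimate is needed.
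\end{abstract}

\maketitle

\section{Introduction}

This note concerns the incompressible Euler equations
\begin{equation}\label{euler}
 \partial_t u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega=\R^2\times(0,\infty)$, together with the slip condition
\begin{equation}\label{slip}
 u_3=0\qquad\text{on }\partial\Omega\times(0,T).
\end{equation}

The classical local theory, due to Lichtenstein~\cite{L} in H\"older spaces and to Kato~\cite{K}, Temam~\cite{T}, and Kato and Ponce~\cite{KP} in Sobolev spaces, asks for more than one derivative in every direction. A bound on the gradient alone is not enough, since the equations are ill-posed in $C^1$ by the results of Bourgain and Li~\cite{BL} and of Elgindi and Masmoudi~\cite{EM}.

Near a boundary, the additional regularity may be measured by tangent vector fields only. This leads to the conormal spaces, whose definition is recalled in Section~\ref{sec.pre}. Masmoudi and Rousset~\cite{MR} constructed Euler solutions in such spaces as inviscid limits under the Navier boundary condition, and their hypotheses were relaxed for the half-space in~\cite{AK1}. Busuioc, Iftimie, Lopes Filho, and Nussenzveig Lopes~\cite{BILN} treated general domains, assuming
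\[
 (u_0,\nabla u_0,\curl u_0)\in H^4_\co\times H^3_\co\times W^{1,\infty}_\co .
\]
In~\cite{AK2}, Ayd{\i}n and Kukavica removed every conormal hypothesis on the gradient and obtained existence and uniqueness in the half-space for
\begin{equation}\label{class}
 (u_0,\nabla u_0)\in (H^4_\co\cap W^{2,\infty}_\co)\times L^\infty .
\end{equation}
Ayd{\i}n later proved a version in which $H^4_\co$ is replaced by $L^2\cap W^{3,3+\delta}_\co$~\cite{A1}, as well as a blow-up criterion for the class~\eqref{class}~\cite{A2}.

Our purpose is to give a simpler proof of the theorem of~\cite{AK2}. The original argument starts from four identities for commuting conormal and normal derivatives. It then combines an inductive energy estimate, an induction over Neumann problems for the conormal derivatives of the pressure, an $L^q$ estimate with $q\to\infty$, and the vorticity equation. We replace these steps by three observations.

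First, the conormal norms can be written with ordinary derivatives multiplied by a weight. Then a single inequality, Proposition~\ref{P.prod}, covers every quadratic term, both in $L^2$ and in $L^\infty$, and both in the velocity equation and in the pressure equation. Second, the conormal derivatives of the pressure need no elliptic theory. With $F=-\Delta p$, the identity
\begin{equation}\label{key}
 \partial_z\nabla p=(\partial_1\partial_zp,\ \partial_2\partial_zp,\ -\partial_1^2p-\partial_2^2p-F)
\end{equation}
reduces them \emph{pointwise} to horizontal derivatives, which are read off from the Fourier transform after a reflection. Third, the same identity bounds $\partial_z\nabla p$ in $L^\infty$. Thus $\nabla p$ is as regular as $u$ in all three norms in~\eqref{class}, and one transport inequality propagates them together. The reflection also yields smooth approximations of the datum by an ordinary convolution; the existence of such approximations is stated without proof in~\cite{AK2}.

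Several ingredients come from earlier work. We keep the outer scheme of~\cite{AK2} (an a~priori bound, smooth approximation, and convergence in $L^2$) and its use of Hardy's inequality for $u_3$, a device also found in~\cite{MR}. The weighted derivatives appear in the work of Fei, Tao, and Zhang~\cite{FTZ}. Ingimarson, Kukavica, and Sammartino~\cite{IKS} use them to study the conormal analyticity of $H^r$ solutions, $r\ge4$, and the two cases in the proof of~\eqref{hardy} below occur there. The pressure is treated as a force in~\cite{T} and, in conormal spaces, in~\cite{A1}. Removing its normal derivatives through the Poisson equation is familiar from the analytic theory~\cite{KV}, and is done for commutator terms in~\cite{AK2}. Reflection is classical, and its compatibility with conormal regularity is noted in~\cite{GW}. Finally, we prove directly the one case of the conormal Gagliardo--Nirenberg inequality (cf.~\cite{Gu}) and the one anisotropic embedding that we need. Apart from textbook facts, the only result we quote is the classical theory of smooth solutions in~$\R^3$.

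In Section~\ref{sec.pre} we state the theorem and the a~priori bound. That bound is proved in Section~\ref{sec.apri}, and the theorem in Section~\ref{sec.main}.

\section{Preliminaries and the Main Result}\label{sec.pre}

Write $x=(x_\hh,z)$, $u_\hh=(u_1,u_2)$, and $\nabla_\hh=(\partial_1,\partial_2)$. Norms are taken over $\Omega$ unless another domain is shown, and $\lec$ denotes an inequality up to an absolute constant. With
\[
 \varphi(z)=\frac{z}{1+z},\qquad Z_1=\partial_1,\qquad Z_2=\partial_2,\qquad Z_3=\varphi\,\partial_z,
\]
the spaces $H^m_\co$ and $W^{m,\infty}_\co$ consist of the functions for which
\[
 \|f\|_{H^m_\co}^2=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^2}^2
 \qquad\text{and}\qquad
 \|f\|_{W^{m,\infty}_\co}=\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^\infty},
\]
respectively, are finite. By a \emph{solution} we mean a field $u\in L^\infty(0,T;L^2\cap W^{1,\infty})$ that satisfies~\eqref{slip} and, for some distribution $p$, satisfies~\eqref{euler} in the sense of distributions. As usual, measurability in time with values in $L^\infty$-based spaces is understood in the weak-$*$ sense. We shall see in Section~\ref{sec.main} that every solution belongs to $C([0,T];L^2)$, so that its initial value is defined.

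\begin{Theorem}[Ayd{\i}n and Kukavica~\cite{AK2}]\label{T.main}
There are absolute constants $c,C>0$ for which the following holds. Suppose that $u_0\in H^4_\co\cap W^{2,\infty}_\co\cap W^{1,\infty}$ is divergence-free and tangent to $\partial\Omega$, and that $A>0$ satisfies
\[
 \|u_0\|_{H^4_\co}+\|u_0\|_{W^{2,\infty}_\co}+\|\nabla u_0\|_{L^\infty}\le A .
\]
Then, for $T=c/A$, the problem \eqref{euler}--\eqref{slip} has exactly one solution with $u(0)=u_0$. It belongs to $L^\infty(0,T;H^4_\co\cap W^{2,\infty}_\co\cap W^{1,\infty})$, and
\begin{equation}\label{bound}
 \sup_{t\in[0,T]}\Bigl(\|u(t)\|_{H^4_\co}^2+\|u(t)\|_{W^{2,\infty}_\co}^2+\|\nabla u(t)\|_{L^\infty}^2\Bigr)\le CA^2 .
\end{equation}
\end{Theorem}

In place of $Z^\alpha$, we work with
\[
 D^\alpha=\varphi^{\alpha_3}\partial^\alpha,\qquad
 \|f\|_{m,q}=\sum_{|\alpha|\le m}\|D^\alpha f\|_{L^q},\qquad
 N(u)=\|u\|_{4,2}+\|u\|_{2,\infty}+\|\partial_zu\|_{L^\infty}.
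\]
These operators obey the usual Leibniz formula, and
\begin{equation}\label{rules}
 D^\alpha\partial_i=D^{\alpha+e_i}\quad(i=1,2),\qquad \varphi D^\alpha\partial_z=D^{\alpha+e_3}.
\end{equation}

\begin{Lemma}\label{L.equiv}
The norm $N(u)$ is equivalent to $\|u\|_{H^4_\co}+\|u\|_{W^{2,\infty}_\co}+\|\nabla u\|_{L^\infty}$.
\end{Lemma}

\begin{proof}
We have $Z_3\varphi^k\partial_z^k=\varphi^{k+1}\partial_z^{k+1}+k\varphi'\varphi^k\partial_z^k$ and $\varphi'=(1-\varphi)^2$. By induction, $Z_3^k=\varphi^k\partial_z^k+\sum_{j<k}c_{jk}\varphi^j\partial_z^j$, where the $c_{jk}$ are polynomials in $\varphi$ and hence bounded. This system is triangular with unit diagonal, so its inverse has the same form. It remains to note that $\|\nabla_\hh u\|_{L^\infty}\le\|u\|_{2,\infty}$.
\end{proof}

We use the following classical result; see~\cite{K,BKM} or~\cite[Chapter~3]{MB}. Here $H^\infty=\bigcap_sH^s$.

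\begin{Theorem}[Kato; Beale, Kato, and Majda]\label{T.class}
For each divergence-free $v\in H^\infty(\R^3)$, the Euler equations in $\R^3$ have a unique maximal solution $u\in\bigcap_sC^1([0,T^*);H^s(\R^3))$ with $u(0)=v$. Its pressure is
\begin{equation}\label{press}
 p=\sum_{i,j}(-\Delta)^{-1}\partial_i\partial_j(u_iu_j).
\end{equation}
If $T^*<\infty$, then $\int_0^{T^*}\|\nabla u\|_{L^\infty(\R^3)}\,dt=\infty$.
\end{Theorem}

Call a vector field $v$ on $\R^3$ \emph{symmetric} if $v_\hh$ is even and $v_3$ is odd in $z$. A continuous symmetric field satisfies~\eqref{slip}. Since the Euler equations are invariant under the reflection in the plane $z=0$, uniqueness shows that the solution in Theorem~\ref{T.class} is symmetric whenever $v$ is.

\begin{Proposition}[A priori estimate]\label{P.ap}
There is an absolute constant $C_0>0$ such that every symmetric solution given by Theorem~\ref{T.class} satisfies
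\[
 N(u(t))\le N(u(0))+C_0\int_0^tN(u(s))^2\,ds,\qquad 0\le t<T^* .
\]
\end{Proposition}

\section{A priori estimates}\label{sec.apri}

Throughout this section, $u$ is as in Proposition~\ref{P.ap}, $N=N(u(t))$, and
\[
 (m,q)\quad\text{is either}\quad(4,2)\quad\text{or}\quad(2,\infty).
\]
The time is fixed until Section~\ref{sec.concl}.

\subsection{Conormal derivative estimates}

\begin{Proposition}\label{P.prod}
If $|\beta|+|\gamma|\le m$ and $|\gamma|\le m-1$, then
\begin{equation}\label{prod}
 \bigl\||D^\beta u|\,|D^\gamma\nabla_\hh u|\bigr\|_{L^q}+\|D^\beta u_3\,D^\gamma\partial_zu\|_{L^q}\lec N^2 .
\end{equation}
\end{Proposition}

\begin{proof}
We first check that $\|u\|_{3,4}\lec N$. The derivatives of order at most two are controlled in $L^2\cap L^\infty$, and thus in $L^4$. If $f$ is a component of $u$ and $\alpha=\mu+e_j$ with $|\mu|=2$, an integration by parts in $x_j$ gives
\[
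 \int_\Omega(D^\alpha f)^4
 =-\int_\Omega D^\mu f\,(D^\alpha f)^2\bigl(3D^{\alpha+e_j}f+4\alpha_3(\partial_j\varphi)D^\alpha f\bigr)
 \lec\|u\|_{2,\infty}\|D^\alpha f\|_{L^4}^2\|u\|_{4,2}.
\]
There is no boundary term, because $j=3$ forces $\alpha_3\ge1$. Hence $\|D^\alpha f\|_{L^4}\lec N$.

It follows that, whenever $0\le k,l\le m$ and $k+l\le m+2$, there are $r,s\in\{2,4,\infty\}$ with
\begin{equation}\label{holder}
 \frac1r+\frac1s=\frac1q\qquad\text{and}\qquad\|u\|_{k,r}\|u\|_{l,s}\lec N^2 .
\end{equation}
Indeed, take $(r,s)=(\infty,q)$ if $k\le2$, and $(r,s)=(q,\infty)$ if $l\le2$. The only other case is $m=4$ and $k=l=3$, where we take $r=s=4$.

Next, we have
\begin{equation}\label{hardy}
 \|\varphi^{-1}D^\beta u_3\|_{L^r}\lec\|u\|_{|\beta|+1,r},\qquad r\in\{2,4,\infty\}.
\end{equation}
If $\beta_3\ge1$, this holds since $\varphi^{-1}D^\beta u_3=-D^{\beta-e_3}\nabla_\hh\cdot u_\hh$. If $\beta_3=0$, then $g=\partial^\beta u_3$ vanishes at $z=0$ and $\partial_zg=-\partial^\beta\nabla_\hh\cdot u_\hh$. As $\varphi^{-1}=1+z^{-1}$, the bound follows from Hardy's inequality $\|g/z\|_{L^r}\lec\|\partial_zg\|_{L^r}$.

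The first term in~\eqref{prod} is now bounded by H\"older's inequality and~\eqref{holder} with $(k,l)=(|\beta|,|\gamma|+1)$. If $|\beta|=m$, then $\gamma=0$, and the second term is at most $\|u\|_{m,q}\|\partial_zu\|_{L^\infty}$. If $|\beta|<m$, write
\[
 D^\beta u_3\,D^\gamma\partial_zu=(\varphi^{-1}D^\beta u_3)\,D^{\gamma+e_3}u
\]
and use~\eqref{hardy} and~\eqref{holder} with $(k,l)=(|\beta|+1,|\gamma|+1)$.
\end{proof}

\subsection{Pressure estimates}

\begin{Proposition}\label{P.pre}
The pressure satisfies $N(\nabla p)\lec N^2$.
\end{Proposition}

\begin{proof}
By incompressibility, $F=-\Delta p=\dv(u\cdot\nabla u)$ equals
\[
 F=\sum_{i,j=1}^2\partial_iu_j\,\partial_ju_i+(\nabla_\hh\cdot u_\hh)^2+2\nabla_\hh u_3\cdot\partial_zu_\hh .
\]
For $|\alpha|\le m-1$, the Leibniz formula and~\eqref{rules} express $D^\alpha F$ as a sum of products covered by Proposition~\ref{P.prod}. Therefore,
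\begin{equation}\label{F}
 \|F\|_{m-1,q}\lec N^2 .
\end{equation}

We start with the horizontal derivatives. Let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. By~\eqref{press}, the Fourier transforms on $\R^3$ satisfy $|\widehat{\nabla p}|\le|\widehat{u\cdot\nabla u}|$ and $|\xi|\,|\widehat{\nabla p}|=|\widehat F|$. Use the former for $|\xi|\le1$ and the latter for $|\xi|>1$. Since $|u\cdot\nabla u|$ and $F$ are even in $z$, Plancherel's theorem gives
\[
 \bigl\|\langle\xi\rangle\langle\xi_\hh\rangle^3\widehat{\nabla p}\bigr\|_{L^2(\R^3)}
 \lec\|u\cdot\nabla u\|_{L^2}+\|F\|_{3,2}\lec N^2 .
\]
This controls $\langle\xi_\hh\rangle^4\widehat{\nabla p}$ in $L^2(\R^3)$. By the Cauchy--Schwarz inequality, it also controls $\langle\xi_\hh\rangle^2\widehat{\nabla p}$ in $L^1(\R^3)$, because
\[
 \int_{\R^3}\frac{d\xi}{\langle\xi\rangle^2\langle\xi_\hh\rangle^2}=\pi\int_{\R^2}\frac{d\xi_\hh}{\langle\xi_\hh\rangle^3}<\infty .
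\]
Thus, for both choices of $(m,q)$, the bound
\begin{equation}\label{Dp}
 \|D^\alpha\nabla p\|_{L^q}\lec N^2,\qquad|\alpha|\le m,
\end{equation}
holds when $\alpha_3=0$.

For the remaining derivatives, apply $D^\alpha$ to~\eqref{key}. Using~\eqref{rules} and $0\le\varphi\le1$, we obtain the pointwise inequality
\begin{equation}\label{trade}
 |D^{\alpha+e_3}\nabla p|\le|D^\alpha\partial_z\nabla p|
 \le|D^{\alpha+e_1}\nabla p|+|D^{\alpha+e_2}\nabla p|+|D^\alpha F| .
\end{equation}
Together with~\eqref{F}, it gives~\eqref{Dp} in general, by induction on $\alpha_3$. Lastly, the second inequality in~\eqref{trade} with $\alpha=0$ yields $\|\partial_z\nabla p\|_{L^\infty}\lec N^2$.
\end{proof}

\subsection{Conclusion of the a priori estimates}\label{sec.concl}

The flow of $u$ preserves $\Omega$ and the Lebesgue measure. Integrating along it and using Minkowski's inequality, we get
\begin{equation}\label{transport}
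 \|f(t)\|_{L^q}\le\|f(0)\|_{L^q}+\int_0^t\|(\partial_t+u\cdot\nabla)f(s)\|_{L^q}\,ds
\end{equation}
for $f$ of class $C^1$. We apply this to $D^\alpha u$ with $|\alpha|\le m$ and, for $q=\infty$, to $\partial_zu$. These functions solve
\begin{align*}
 (\partial_t+u\cdot\nabla)D^\alpha u
 &=\alpha_3\varphi'\,u_3D^{\alpha-e_3}\partial_zu
 -\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}\sum_{j=1}^3D^\beta u_j\,D^{\alpha-\beta}\partial_ju
 -D^\alpha\nabla p,\\
 (\partial_t+u\cdot\nabla)\partial_zu&=-\partial_zu\cdot\nabla u-\partial_z\nabla p,
\end{align*}
where the term containing $\varphi'$ is absent if $\alpha_3=0$. Every product in the first line is covered by Proposition~\ref{P.prod}, the product in the second line is at most $\|\nabla u\|_{L^\infty}^2$, and the pressure terms are covered by Proposition~\ref{P.pre}. So each right-hand side has norm $\lec N^2$ in the corresponding $L^q$. Adding the inequalities~\eqref{transport} proves Proposition~\ref{P.ap}. \qed

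\section{Proof of Theorem~\ref{T.main}}\label{sec.main}

\emph{Uniqueness.}
Let $L^2_\sigma$ be the space of divergence-free fields in $L^2(\Omega)$ with zero normal trace, and let $\mathbb P$ be the orthogonal projection onto it. Recall that the divergence-free fields in $C_c^\infty(\Omega)$ are dense in $L^2_\sigma$; see~\cite[Chapter~III]{Ga}. Testing~\eqref{euler} with such fields shows that any solution satisfies $\partial_tu=-\mathbb P(u\cdot\nabla u)\in L^\infty(0,T;L^2)$. In particular, it is Lipschitz in time with values in $L^2$. For the difference $w=u-\tilde u$ of two solutions, we then have
\[
 \frac12\frac{d}{dt}\|w\|_{L^2}^2=-\int_\Omega(w\cdot\nabla u)\cdot w-\frac12\int_\Omega\tilde u\cdot\nabla|w|^2 .
\]
The last integral vanishes since $\tilde u\in L^2_\sigma$ and $|w|^2\in H^1$. Hence
\begin{equation}\label{stab}
 \|u(t)-\tilde u(t)\|_{L^2}\le\|u(0)-\tilde u(0)\|_{L^2}\exp\bigl(t\|\nabla u\|_{L^\infty(\Omega\times(0,T))}\bigr),
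\end{equation}
which implies uniqueness.

\smallskip
\emph{Approximation of the datum.}
Let $v$ be the symmetric extension of $u_0$ to $\R^3$. As $u_0$ is Lipschitz and tangent to the boundary, $v$ is Lipschitz and divergence-free. Horizontal derivatives commute with this extension. Set $v^\eps=\rho_\eps*v$, where $\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$ and $\rho\ge0$ is a smooth radial function with integral one, supported in the unit ball. Then $v^\eps\in H^\infty(\R^3)$ is symmetric and divergence-free, $v^\eps\to v$ in $L^2(\R^3)$ as $\eps\to0$, and $\|\partial_zv^\eps\|_{L^\infty}\le\|\partial_zu_0\|_{L^\infty}$.

Let $(m,q)$ be $(4,2)$ or $(2,\infty)$. For $|\alpha|\le m$, put $k=\alpha_3$ and $\alpha'=\alpha-ke_3$. Then
\[
 |D^\alpha v^\eps|\le
 \begin{cases}
 (2\eps)^k\,|\partial_z^k\rho_\eps|*|\partial^{\alpha'}v|,&0<z\le2\eps,\\[2pt]
 2^k\,\rho_\eps*(1_\Omega|D^\alpha u_0|),&z>2\eps .
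 \end{cases}
\]
In the first case we used $\varphi(z)\le2\eps$. In the second, the convolution only involves heights $z'\ge z/2$, at which $\varphi(z)\le2\varphi(z')$. Since $\eps^k\|\partial_z^k\rho_\eps\|_{L^1(\R^3)}$ does not depend on $\eps$, Young's inequality gives $\|v^\eps\|_{m,q}\lec\|u_0\|_{m,q}$. By Lemma~\ref{L.equiv}, there is thus an absolute constant $C_1$ such that
\[
 N(v^\eps)\le K:=C_1A\qquad\text{for all }\eps>0 .
\]

\emph{Existence.}
Let $(u^\eps,p^\eps)$ be the symmetric solution with datum $v^\eps$ given by Theorem~\ref{T.class}, with maximal time $T^*_\eps$, and set $T=(2C_0K)^{-1}$. By Proposition~\ref{P.ap}, the function $Y(t)=K+C_0\int_0^tN(u^\eps)^2\,ds$ satisfies $N(u^\eps)\le Y$ and $Y'\le C_0Y^2$. Therefore,
\begin{equation}\label{unif}
 N(u^\eps(t))\le\frac{K}{1-C_0Kt}\le2K\qquad\text{for }t\le T,\ t<T^*_\eps .
\end{equation}
By symmetry, this bounds $\nabla u^\eps$ on all of $\R^3$, so $T^*_\eps>T$ by Theorem~\ref{T.class}.

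By~\eqref{stab}, \eqref{unif}, and symmetry, $u^\eps$ converges in $C([0,T];L^2(\R^3))$ as $\eps\to0$. The limit $u$ is symmetric and divergence-free, and $u(0)=v$. For every $t\in[0,T]$, weak lower semicontinuity gives $N(u(t))\le2K$, and~\eqref{bound} follows from Lemma~\ref{L.equiv}. Moreover, $u(t)$ is Lipschitz on $\R^3$, so its symmetry implies~\eqref{slip}. Finally, the $u^\eps$ are uniformly bounded, whence $u^\eps\otimes u^\eps\to u\otimes u$ in $C([0,T];L^2(\R^3))$. By~\eqref{press}, $p^\eps$ converges in the same space. We may thus pass to the limit in
\[
 \partial_tu^\eps+\dv(u^\eps\otimes u^\eps)+\nabla p^\eps=0,
\]
and the restriction of $u$ to $\Omega$ is the required solution. \qed

\end{document}
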